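\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}

\begin{document}

\title[The spectrum of translationally invariant magnetic operators]{A Short Proof of Yafaev's Theorem on Translationally Invariant Magnetic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let ${\bf H}$ be the Schr\"odinger operator in $\R^3$ with a magnetic potential that is parallel to a fixed axis, depends only on the distance to it, and grows at infinity. Yafaev proved that ${\bf H}$ is absolutely continuous and located its spectrum. We give a short proof of this theorem. It rests on the fact that states of bounded energy move away from the axis as their momentum along it grows. Such states can be compared directly with those of a harmonic oscillator. The auxiliary conditions of the original theorem, in particular the one on the derivative of the field, turn out to be unnecessary.
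\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
A magnetic field that is invariant under translations along the $x_3$-axis may confine a quantum particle in the transversal directions and still let it travel along the axis. A natural class of such fields is given, in cylindrical coordinates $(r,\theta,x_3)$, by
\[
A(x)=(0,0,-a(r)),\qquad B(x)=b(r)(-\sin\theta,\cos\theta,0),\qquad b=a'.
\]
The choice $a(r)=b_0\ln r$ describes a straight wire \cite{Y03}. General functions $a$ were treated by Yafaev \cite{Y08}, under the assumptions
\begin{equation}\label{a}
a\in L^2_{\rm loc}([0,\infty);r\,dr),\qquad a(r)\to\infty\quad\text{as}\quad r\to\infty .
\end{equation}
We keep these assumptions throughout. The operator ${\bf H}=(i\nabla+A)^2$ then splits into the one-dimensional operators
\[
H_m(p)=-\frac1r\frac{d}{dr}\,r\frac{d}{dr}+\frac{m^2}{r^2}+(a(r)+p)^2,\qquad m\in\Z,\quad p\in\R .
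\]
Their eigenvalues $\lambda_{n,m}(p)$, $n\in\N=\{1,2,\ldots\}$, are called dispersion curves.

\medskip

{\bf 1.2.}
The main spectral result of \cite{Y08} is Theorem~3.8 there. It states that the spectrum of ${\bf H}$ is an absolutely continuous half-axis, and describes its lower edge when $b(r)$ tends to zero, to a positive constant or to infinity.

The original proof has three separate parts. The limit $p\to+\infty$ is handled by a Sobolev estimate on a lattice of small squares. For $p\to-\infty$, decaying fields are handled by scaled trial functions. The remaining fields require the longest part, \cite[Proposition~3.6]{Y08}. This is a harmonic approximation in the manner of \cite[Theorem~11.1]{CFKS}, with a Taylor expansion of $a$, truncated Hermite functions, the IMS formula on a scale depending on $p$, Hardy's inequality and a finite rank correction. It needs additional hypotheses, among them a bound on $b'$.

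Later papers sharpen the results for particular potentials: see \cite{BP} for $a(r)=\ln r$ and \cite{P,G} for $a(r)=r$. The last two take the limits of the dispersion curves from \cite[Proposition~3.6]{Y08}. For a related planar problem, Raymond and Royer \cite{RR} use Agmon estimates, again with a bound on the derivative of the field. We know of no other proof of the general theorem.

\medskip

{\bf 1.3.}
Section~2 recalls the separation of variables. In Section~3 we prove that, for all $n$ and $m$:
\begin{itemize}
\item $\lambda_{n,m}(p)\to\infty$ as $p\to+\infty$ (Proposition~\ref{plus}).
\item If $b(r)\to b_0\in[0,\infty]$ as $r\to\infty$, then $\lambda_{n,m}(p)\to(2n-1)b_0$ as $p\to-\infty$ (Propositions~\ref{upper} and \ref{lower}).
\end{itemize}
Yafaev's theorem, without its additional hypotheses, follows at once (Theorem~\ref{main}).

Both ends of the $p$-axis are controlled by one compactness statement, Lemma~\ref{escape}: states of bounded energy leave every disc as $|p|\to\infty$. Multiplication by the \emph{fixed} function $(\sqrt r-\sqrt R)_+$ therefore carries them to $L^2(\R)$ with asymptotically no loss of norm. On the support of this function, the mean value theorem bounds the potential from below by that of a harmonic oscillator. No expansion of $a$, rescaling or decay estimate is needed.

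The comparison with oscillators through bounds on the field is not our idea. It goes back to Iwatsuka \cite{I}, who estimated the dispersion curves of a planar model in this way; see also \cite{MP,T}. Our upper bound is a variant of the trial function arguments of \cite{Y08}, and the proof of Lemma~\ref{escape} is the usual compactness argument for large coupling limits. Our contribution is the combination of this lemma with the fixed multiplier. It removes both the singularity at the axis and the local irregularities of $a$ from the problem.

Section~4 is not used in the proof of the theorem. It shows that the finer asymptotic formulas of \cite[Section~3]{Y08} also have short proofs. Group velocities and time evolution are not discussed here.

\section{Hamiltonians and separation of variables}

The material of this section is standard; compare \cite[Section~2]{Y08}.

\medskip

{\bf 2.1.}
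The operator ${\bf H}$ in $L^2(\R^3)$ is defined by the form $\int|i\nabla{\bf u}+A{\bf u}|^2dx$ on its maximal domain. Fourier series in $\theta$ and the Fourier transform in $x_3$ give
\[
{\bf H}=\bigoplus_{m\in\Z}{\bf H}_m,\qquad {\bf H}_m\simeq\int_\R^\oplus H_m(p)\,dp ,
\]
where $\simeq$ denotes unitary equivalence. Here $H_m(p)$ is the self-adjoint operator in ${\mathcal H}=L^2(\R_+;r\,dr)$ with the closed form
\begin{equation}\label{form}
h_m[f;p]=\int_0^\infty\Big(|f'|^2+\frac{m^2}{r^2}|f|^2+(a(r)+p)^2|f|^2\Big)r\,dr .
\end{equation}
The form domain $\D_m$ consists of the locally absolutely continuous $f\in{\mathcal H}$ for which this integral is finite. It does not depend on $p$. We write $\|f\|$ for the norm in ${\mathcal H}$. If $f\in\D_m$, then $u=(2\pi)^{-1/2}f(r)e^{im\theta}$ lies in the Sobolev space ${\sf H}^1(\R^2)$, has $L^2$-norm $\|f\|$, and
\begin{equation}\label{plane}
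h_m[f;p]=\int_{\R^2}\big(|\nabla u|^2+(a+p)^2|u|^2\big)dx .
\end{equation}

\begin{lemma}\label{basic}
The spectrum of $H_m(p)$ consists of simple eigenvalues $0<\lambda_{1,m}(p)<\lambda_{2,m}(p)<\cdots$. They are real analytic in $p\in\R$.
\end{lemma}

\begin{proof}
By Rellich's theorem, ${\sf H}^1(\R^2)$ embeds compactly in $L^2$ of any disc. Since $a(r)\to\infty$, it follows from \eqref{plane} that $\D_m$ embeds compactly in ${\mathcal H}$. So the spectrum is discrete. It is positive because $h_m[f;p]=0$ forces $f$ to be constant, hence zero.

If two eigenfunctions $f_1,f_2$ have the same eigenvalue, then $r(f_1'f_2-f_1f_2')$ is constant. It is also integrable over $\R_+$, because $f_j,f_j'\in{\mathcal H}$. Thus it vanishes and the eigenvalue is simple (cf.\ \cite[Section~2]{RR}).

The triangle inequality in \eqref{form} and the min-max principle give
\begin{equation}\label{lip}
|\lambda_{n,m}(p)^{1/2}-\lambda_{n,m}(q)^{1/2}|\le|p-q| ,
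\end{equation}
so $\lambda_{n,m}$ is continuous. The form \eqref{form} is a polynomial in $p$, and its terms containing $p$ have relative bound zero with respect to $h_m[\,\cdot\,;0]$. Hence $H_m(p)$ is an analytic family of type (B). For such a family, an isolated simple eigenvalue and its eigenvector are locally analytic in $p$ \cite[Chapter~VII, \S\S1, 4]{K}.
\end{proof}

{\bf 2.2.}
Let $\Lambda_{n,m}$ be multiplication by $\lambda_{n,m}(p)$ in $L^2(\R)$. Expansion in the eigenfunctions of $H_m(p)$ yields
\begin{equation}\label{diag}
{\bf H}_m\simeq\bigoplus_{n\in\N}\Lambda_{n,m}.
\end{equation}

Our comparison operator is the harmonic oscillator in $L^2(\R)$ with the form
\[
t_\beta[\varphi]=\int_\R\big(|\varphi'|^2+\beta^2x^2|\varphi|^2\big)dx,\qquad\beta>0 .
\]
Its eigenvalues are $(2n-1)\beta$, $n\in\N$, and $C_0^\infty(\R)$ is a core for $t_\beta$. The norm in $L^2(\R)$ is denoted by $\|\varphi\|_\R$.

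\section{Dispersion curves and the spectrum}

{\bf 3.1.}
We fix $n\in\N$ and $m\in\Z$. In this subsection only \eqref{a} is assumed.

\begin{lemma}\label{escape}
Let $|p_j|\to\infty$, and let $f_j\in\D_m$ satisfy $\|f_j\|=1$ and $\sup_jh_m[f_j;p_j]<\infty$. Then, for every $S>0$,
\[
\lim_{j\to\infty}\int_0^S|f_j|^2r\,dr=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{plane}, the functions $u_j=(2\pi)^{-1/2}f_je^{im\theta}$ are bounded in ${\sf H}^1(\R^2)$. If the assertion fails, Rellich's theorem gives a subsequence converging on the disc $|x|<S$, in $L^2$ and almost everywhere, to some $u\ne0$. Along it, $(a+p_j)^2|u_j|^2\to\infty$ almost everywhere on the set $\{u\neq0\}$. By Fatou's lemma $h_m[f_j;p_j]\to\infty$, a contradiction.
\end{proof}

\begin{proposition}\label{plus}
We have $\lambda_{n,m}(p)\to\infty$ as $p\to+\infty$.
\end{proposition}

\begin{proof}
Suppose that $\lambda_{n,m}(p_j)$ is bounded for some $p_j\to+\infty$, and let $f_j$ be the normalized eigenfunctions. Choose $S$ so that $a(r)\ge0$ for $r\ge S$. Then Lemma~\ref{escape} gives the contradiction
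\[
\lambda_{n,m}(p_j)\ge p_j^2\int_S^\infty|f_j|^2r\,dr=p_j^2(1-o(1)).\qedhere
\]
\end{proof}

{\bf 3.2.}
Now let $a$ be differentiable for large $r$, with $b=a'$, and let $p\to-\infty$. Denote by $\rho=\rho(p)$ the largest solution of $a(\rho)=-p$. It exists when $-p$ is large, and $\rho\to\infty$. For large $r$ and $\rho$, the mean value theorem gives
\begin{equation}\label{mvt}
a(r)+p=b(\xi)(r-\rho)\quad\text{with $\xi$ between $r$ and $\rho$}.
\end{equation}

\begin{proposition}\label{upper}
We have
\[
\limsup_{p\to-\infty}\lambda_{n,m}(p)\le(2n-1)\limsup_{r\to\infty}|b(r)| .
\]
\end{proposition}

\begin{proof}
Let $\beta>\limsup|b|$ and $\varepsilon>0$. Choose an $n$-dimensional subspace of $C_0^\infty(\R)$ on which $t_\beta[\varphi]\le((2n-1)\beta+\varepsilon)\|\varphi\|_\R^2$. Its elements are supported in a common interval $[-L,L]$. For large $\rho$, put $f(r)=r^{-1/2}\varphi(r-\rho)$. Then $f\in\D_m$ and $\|f\|=\|\varphi\|_\R$. An integration by parts gives
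\begin{equation}\label{trial}
h_m[f;p]=\int_{-L}^L\Big(|\varphi'|^2+\frac{m^2-1/4}{(\rho+x)^2}|\varphi|^2+(a(\rho+x)+p)^2|\varphi|^2\Big)dx .
\end{equation}
By \eqref{mvt}, this is at most $t_\beta[\varphi]+m^2(\rho-L)^{-2}\|\varphi\|_\R^2$ for large $\rho$. The min-max principle yields $\limsup\lambda_{n,m}(p)\le(2n-1)\beta+\varepsilon$.
\end{proof}

\begin{proposition}\label{lower}
We have
\[
\liminf_{p\to-\infty}\lambda_{n,m}(p)\ge(2n-1)\liminf_{r\to\infty}b(r) .
\]
\end{proposition}

\begin{proof}
We may assume that the left-hand side $\lambda$ is finite and that $\liminf b>0$. Choose $p_j\to-\infty$ with $\lambda_{n,m}(p_j)\to\lambda$, and put $\rho_j=\rho(p_j)$. Let $0<\beta<\liminf b$, and let $R$ be so large that $b\ge\beta$ on $[R,\infty)$. We consider only those $j$ for which $\rho_j\ge R$.

To $f\in\D_m$ we assign the function $\varphi$ on $\R$ defined by
\[
\varphi(r-\rho_j)=\begin{cases}(\sqrt r-\sqrt R)f(r),& r>R,\\ 0,& r\le R.\end{cases}
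\]
It is locally absolutely continuous. For $r>R$ and $x=r-\rho_j$, differentiation and \eqref{mvt} give
\[
|\varphi'(x)|\le\sqrt r\,\Big(|f'(r)|+\frac{|f(r)|}{2R}\Big),\qquad
\beta|x\varphi(x)|\le\sqrt r\,|a(r)+p_j|\,|f(r)| .
\]
Hence $\varphi$ lies in the domain of $t_\beta$ and, by the triangle inequality,
\begin{equation}\label{key}
t_\beta[\varphi]^{1/2}\le h_m[f;p_j]^{1/2}+(2R)^{-1}\|f\| .
\end{equation}

In the span of the first $n$ eigenfunctions of $H_m(p_j)$, choose $f_j$ with $\|f_j\|=1$ whose image $\varphi_j$ is orthogonal to the first $n-1$ eigenfunctions of the oscillator. This is possible, since we impose $n-1$ linear conditions in a space of dimension $n$. Then $h_m[f_j;p_j]\le\lambda_{n,m}(p_j)$ and $t_\beta[\varphi_j]\ge(2n-1)\beta\|\varphi_j\|_\R^2$, so \eqref{key} gives
\begin{equation}\label{key2}
\sqrt{(2n-1)\beta}\;\|\varphi_j\|_\R\le\lambda_{n,m}(p_j)^{1/2}+(2R)^{-1}.
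\end{equation}
The weight in the integral
\[
\|\varphi_j\|_\R^2=\int_R^\infty\big(1-\sqrt{R/r}\,\big)^2|f_j|^2r\,dr
\]
is bounded and tends to $1$ at infinity. So $\|\varphi_j\|_\R\to1$ by Lemma~\ref{escape}. It remains to let first $j\to\infty$ in \eqref{key2}, then $R\to\infty$, and finally $\beta\to\liminf b$.
\end{proof}

{\bf 3.3.}
We can now describe the spectrum. Put
\[
\E_{n,m}=\inf_{p\in\R}\lambda_{n,m}(p)\ge0,\qquad \E_m=\E_{1,m}.
\]
The numbers $\E_{n,m}$ are called the thresholds of ${\bf H}_m$.

\begin{theorem}\label{main}
Let \eqref{a} hold. In {\rm(ii)--(iv)}, let $a$ also be differentiable for large $r$, with $b=a'$.

{\rm(i)} The operators ${\bf H}_m$, $m\in\Z$, and ${\bf H}$ are purely absolutely continuous, and
\[
\sigma({\bf H}_m)=[\E_m,\infty),\qquad\sigma({\bf H})=[\E_0,\infty).
\]

{\rm(ii)} If $b(r)\to0$ as $r\to\infty$, then $\E_m=0$ for all $m$, and the spectra of all ${\bf H}_m$ and of ${\bf H}$ have infinite multiplicity.

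{\rm(iii)} If $b(r)\to\infty$, then $\E_m=\min_{p\in\R}\lambda_{1,m}(p)>0$ for all $m$.

{\rm(iv)} If $b(r)\to b_0\in(0,\infty)$, then $0<\E_m\le b_0$ for all $m$.

In cases {\rm(iii)} and {\rm(iv)} we also have $\E_{n,m}<\E_{n+1,m}$ for all $n$ and $m$, so that each ${\bf H}_m$ has infinitely many thresholds.
\end{theorem}

\begin{proof}
By Lemma~\ref{basic} and Proposition~\ref{plus}, the function $\lambda_{n,m}$ is analytic and unbounded above. Its critical points are therefore isolated. Cut $\R$ at these points and take $\lambda_{n,m}(p)$ as a new variable on each piece. This represents $\Lambda_{n,m}$ as an orthogonal sum of operators of multiplication by the independent variable in spaces $L^2(I)$. The intervals $I$ lie in $(\E_{n,m},\infty)$ and cover it up to a countable set. Thus $\Lambda_{n,m}$ is absolutely continuous, its spectrum is $[\E_{n,m},\infty)$, and its multiplicity is at least one almost everywhere there.

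Now (i) follows from \eqref{diag}. For $\sigma({\bf H})$ we use that $\E_m\ge\E_0$, which holds because $\D_m\subset\D_0$ and $h_m\ge h_0$.

If $b(r)\to b_0\in[0,\infty]$, then Propositions~\ref{plus}--\ref{lower} show that the positive continuous function $\lambda_{n,m}$ has the limits
\[
\lambda_{n,m}(-\infty)=(2n-1)b_0,\qquad\lambda_{n,m}(+\infty)=\infty .
\]
For $b_0=0$ we get $\E_{n,m}=0$ for every $n$. Each term of \eqref{diag} then contributes to the multiplicity almost everywhere on $[0,\infty)$, which proves (ii). For $b_0=\infty$ both limits are infinite, so the infimum is attained and positive. This is (iii). For $0<b_0<\infty$ both limits are positive, so $0<\E_{n,m}\le(2n-1)b_0$. This gives (iv).

Finally, if $\lambda_{n+1,m}$ attains its infimum at a point $p$, then $\E_{n,m}\le\lambda_{n,m}(p)<\E_{n+1,m}$. If it does not, we are in case (iv), and $\E_{n+1,m}=(2n+1)b_0>\E_{n,m}$.
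\end{proof}

\begin{remark}\label{hyp}
Statements (i)--(iv) contain Theorem~3.8 of \cite{Y08}, and the last assertion contains Remark~3.9 there. For (iii) and (iv), that paper assumes in addition that $a$ is locally bounded above, that $b$ is positive and differentiable for large $r$, and that
\begin{equation}\label{extra}
r^2b(r)\to\infty,\qquad b(r)^{-3}\sup_{r/2\le s\le3r/2}|b'(s)|^2\to0,\qquad p^{-2}b(\rho(p))\to0
\end{equation}
as $r\to\infty$ and $p\to-\infty$. For instance, the field $b(r)=1+r^{-1}\sin r^2$ violates the second condition but is covered by Theorem~\ref{main}.
\end{remark}

\section{Finer asymptotics of the dispersion curves}

The proof of Theorem~\ref{main} is complete. For comparison with \cite{Y08}, we now recover the two asymptotic formulas from which it was deduced there.

\medskip

{\bf 4.1.}
The first is \cite[Corollary~3.4]{Y08}.

\begin{proposition}
Under assumption \eqref{a}, $\lambda_{n,m}(p)=p^2(1+o(1))$ as $p\to+\infty$.
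\end{proposition}

\begin{proof}
The upper bound follows from \eqref{lip}. The function $a_-=\max\{-a,0\}$ belongs to $L^2(\R^2)$. So, for any $\varepsilon>0$, we have $a_-\le M+v$ with a constant $M$ and $\|v\|_{L^2}\le\varepsilon$. Let $\|u\|_{L^2}=1$ in \eqref{plane}. Ladyzhenskaya's inequality $\|u\|_{L^4}^2\le C\|u\|_{L^2}\|\nabla u\|_{L^2}$ on $\R^2$ gives $\int v|u|^2dx\le C\varepsilon\|\nabla u\|_{L^2}$. Since $(a+p)^2\ge p^2-2pa_-$ for $p>0$, we obtain
\[
h_m[f;p]\ge\|\nabla u\|_{L^2}^2-2C\varepsilon p\|\nabla u\|_{L^2}+p^2-2Mp\ge(1-C^2\varepsilon^2)p^2-2Mp .\qedhere
\]
\end{proof}

{\bf 4.2.}
The second is \cite[Proposition~3.6]{Y08}. We write $\omega=b(\rho(p))$.

\begin{proposition}
Let \eqref{a} hold, let $a$ be bounded above on bounded intervals, and let $b(r)>0$ for large $r$. Suppose that, as $p\to-\infty$,
\begin{equation}\label{slow}
\rho^2\omega\to\infty,\qquad p^{-2}\omega\to0,\qquad\omega^{-1}b(\rho+\omega^{-1/2}x)\to1,
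\end{equation}
the last limit being uniform for bounded $x$. Then $\lambda_{n,m}(p)=(2n-1+o(1))\,\omega$.
\end{proposition}

Conditions \eqref{slow} follow from \eqref{extra} by the mean value theorem applied to $b$.

\begin{proof}
Put $\mu=\lambda_{n,m}(p)/\omega$, $r=\rho+\omega^{-1/2}x$ and $W(x)=\omega^{-1/2}(a(r)+p)$. By \eqref{mvt} and \eqref{slow}, $W(x)\to x$ and $r^2\omega\to\infty$ uniformly for bounded $x$. For $f(r)=\omega^{1/4}r^{-1/2}\varphi(x)$ with $\varphi\in C_0^\infty(-L,L)$, formula \eqref{trial} gives $\omega^{-1}h_m[f;p]=t_1[\varphi]+o(1)\|\varphi\|_\R^2$. As in Proposition~\ref{upper}, it follows that $\limsup\mu\le2n-1$.

For the lower bound, fix $L>0$, and fix $R$ such that $b>0$ on $[R,\infty)$. If $-p$ is large, then $|W(x)|\ge L/2$ whenever $|x|\ge L$ and $r>0$. For $r\ge R$ this holds because $a$ increases and $W(\pm L)\to\pm L$. For $r<R$ it holds because $a$ is bounded above there and $|p|\omega^{-1/2}\to\infty$.

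Let $\chi(x)$ equal $1$ for $|x|\le L$, vanish for $|x|\ge2L$, and be linear in between. In the span of the first $n$ eigenfunctions of $H_m(p)$, choose a normalized $f$ such that $\varphi(x)=\omega^{-1/4}\chi(x)r^{1/2}f(r)$ is orthogonal to the first $n-1$ eigenfunctions of the oscillator $t_1$. Since $\int W^2|f|^2r\,dr\le\mu$, we have $\|\varphi\|_\R^2\ge1-4\mu L^{-2}$. Moreover, on the support of $\chi$,
\begin{align*}
|\varphi'|&\le\omega^{-1/4}r^{1/2}\big(\omega^{-1/2}|f'|+(L^{-1}+o(1))|f|\big),\\
|x\varphi|&\le\omega^{-1/4}r^{1/2}\big(|W|+o(1)\big)|f| .
\end{align*}
The triangle inequality now gives
\[
(2n-1)(1-4\mu L^{-2})\le t_1[\varphi]\le\big(\mu^{1/2}+L^{-1}+o(1)\big)^2 .
\]
Letting $p\to-\infty$ and then $L\to\infty$, we obtain $\liminf\mu\ge2n-1$.
\end{proof}

\end{document}
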